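\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\per}{\partial}
\newcommand{\shb}{\operatorname{sb}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Periodicity and Unbordered Words:\\
       The Exceptions to the Ehrenfeucht--Silberger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $w$ be a word of length $n$ and period $\per$ whose longest
  unbordered factor has length $\mu$. Ehrenfeucht and Silberger
  conjectured in 1979 that $n\geq2\mu$ implies $\mu=\per$. The
  conjecture has exceptions, and later work bounded their length.

  We prove a structure theorem for all exceptions. Each of them is a
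  square up to short ends, has a fourth power at its centre, and begins
  and ends with factors of this central repetition. Hence the conjecture
  is true for words without fourth powers, and the exponent four is
  optimal. Every exception also satisfies the tight inequalities
  $n\leq\mu+\per-3$ and $2n+\per\leq6\mu-9$. Up to additive constants,
  this determines all linear inequalities between $n$, $\mu$ and $\per$
  for words with $\mu<\per$. The extended Duval conjecture and the $7/3$
  bound of Holub and Nowotka are consequences.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A word can repeat itself globally, by having a short period, or locally,
by the overlaps of its factors with themselves. The passage from the
local to the global kind of repetition is a recurring theme in
combinatorics on words and in string matching~\cite{CP}. This paper is
about the words for which that passage fails although they are long.

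A word is \emph{bordered} if a nonempty proper prefix of it is also a
suffix, and \emph{unbordered} otherwise. We write $\per(w)$ for the least
period of $w$ and $\mu(w)$ for the length of its longest unbordered
factor, so that $\mu(w)\leq\per(w)$. Ehrenfeucht and Silberger~\cite{ES}
asked how these two numbers and the length $|w|$ are related, and they
proposed an answer.

\begin{conjecture}\label{conj}
  If $|w|\geq2\mu(w)$, then $\mu(w)=\per(w)$.
\end{conjecture}

Assous and Pouzet~\cite{AP} refuted it in the same year with the words
\[
  a^kba^{k+1}ba^kba^{k+2}ba^kba^{k+1}ba^k ,
\]
which have length $7k+10$, period $4k+7$, and $\mu=3k+6$. Attention then
turned to the constant that should replace~$2$. Duval~\cite{Du82}
obtained~$4$, and conjectured that $2$ is right when a longest unbordered
factor is a prefix. Harju and Nowotka~\cite{HaNo} proved this in the
extended form where $|w|\geq2\mu(w)-1$, which lowered the general
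constant to~$3$; Holub~\cite{Ho} gave another proof. Holub and Nowotka
found a structural property of the extremal words in Duval's
problem~\cite{HoNo10}, and finally showed that
$|w|\geq\frac73\mu(w)-2$ implies $\mu(w)=\per(w)$~\cite{HoNo12}. Recent
work concerns the computation of $\mu(w)$, which is now possible in
linear time~\cite{Mi}.

These results say how long a counterexample to Conjecture~\ref{conj} can
be. They do not say why the conjecture fails, what the counterexamples
have in common, or which periods they can have. Call $w$ an
\emph{exception} if
\[
  \mu(w)<\per(w)\qquad\text{and}\qquad |w|\geq2\mu(w)-1 .
\]
We show that the main features of the words of Assous and Pouzet are
present in every exception, over any alphabet.

\begin{theorem}\label{thm:main}
  Let $w$ be an exception, $n=|w|$ and $\mu=\mu(w)$. Then $w$ has a
  factor $Z$, of period $p=\per(Z)$, such that the following hold.
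  \begin{enumerate}
    \item $Z$ occurs only once in $w$, and at most $\mu-2p$ letters lie
      on either side of it. In particular, $|Z|\geq n-2\mu+4p$.
    \item The prefix and the suffix of $w$ of length $n-2\mu+p+1$ are
      factors of~$Z$.
    \item $w=HvvOG$, where $O$ is a nonempty prefix of $v$,
      $\mu/2<|v|<\mu$, and $|H|,|G|\leq\mu-|v|-p$.
    \item $n\leq\mu+\per(w)-p-2$ and $2n+\per(w)\leq6\mu-5p-4$.
  \end{enumerate}
\end{theorem}

The \emph{exponent} of a nonempty word $v$ is $|v|/\per(v)$. The first
consequence is that Conjecture~\ref{conj} fails only in the presence of
high exponents.

\begin{corollary}\label{cor:power}
  Conjecture~\ref{conj} holds for all words without fourth powers. If all
  factors of $w$ have exponent at most $\alpha$, where $\alpha\geq4$, and
  $\mu(w)<\per(w)$, then
  \[
    |w|\leq\frac{7\alpha-16}{3\alpha-6}\,\mu(w) .
  \]
\end{corollary}

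The coefficient grows from $2$ at $\alpha=4$ to the limit $7/3$. The
second consequence relates all three parameters.

\begin{corollary}\label{cor:hull}
  Every exception satisfies
  \[
    |w|\leq\mu(w)+\per(w)-3\qquad\text{and}\qquad
    2|w|+\per(w)\leq6\mu(w)-9 ,
  \]
  and both bounds are tight. The closed convex hull of the points
  $\bigl(|w|/\mu(w),\per(w)/\mu(w)\bigr)$, taken over all words with
  $\mu(w)<\per(w)$, is the quadrilateral with vertices $(1,1)$, $(2,1)$,
  $(\frac73,\frac43)$, $(2,2)$.
\end{corollary}

The constant $7/3$ thus marks the vertex where two independent
constraints meet. The theorems of~\cite{HaNo} and~\cite{HoNo12} both
follow from Theorem~\ref{thm:main}, and neither is used in its proof. We
do borrow from~\cite{HoNo12} the idea of starting with a longest repeated
unbordered factor and extending its two copies. The main new step is to
identify these copies with each other, and to show that the shorter word
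obtained in this way has a long border.

Section~\ref{sec:notations} fixes the terminology and
Section~\ref{sec:lemmas} collects the tools. Theorem~\ref{thm:main} and
its corollaries are proved in Section~\ref{sec:main}, and
Section~\ref{sec:concl} states what remains open.

\section{Notations}\label{sec:notations}
The letters of a word $w$ are $w[0],w[1],\dots$, and
$w[i,j)=w[i]\cdots w[j-1]$. This factor \emph{starts} at position $i$ and
\emph{ends} at position~$j$. An integer $q\geq1$ is a \emph{period} of
$w$ if $w[i]=w[i+q]$ whenever both letters exist. Two words are
\emph{prefix-comparable} if one is a prefix of the other, and similarly
for suffixes. The \emph{mirror image} of a statement is obtained by
reversing all words.

For a nonempty word $v$, let $\shb(v)$ be the shortest nonempty word that
is both a prefix and a suffix of~$v$. It is unbordered, and it equals $v$
if $v$ is unbordered. Distinct occurrences of an unbordered word do not
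overlap, and an unbordered factor of a word with period $q$ has length at
most~$q$.

A \emph{repeat} with \emph{shift} $k\geq1$ is a pair of occurrences
$w[i,j)=w[i+k,j+k)$, called its first and second \emph{copy}. It has a
\emph{right mismatch} if $w[j]$ and $w[j+k]$ exist and differ; a
\emph{left mismatch} is defined symmetrically. Every repeat extends to a
maximal one with the same shift. If a maximal repeat has no mismatch,
then its shift is a period of~$w$.

A position of $v$ is \emph{$x$-covered} if a nonempty prefix of $x$ ends
there. Let $\ell$ be the last position that is not $x$-covered. We call
$v[\ell,|v|)$ the \emph{$x$-tail} of~$v$. A prefix of $x$ that ends after
$\ell$ cannot start before $\ell$, so the $x$-tail is a product of
prefixes of~$x$. Tails are essentially the critical suffixes
of~\cite{HoNo12}.

\begin{example}
  In $w=abaababaaababaaba$ the word $aababaa$ starts at $2$ and at~$8$.
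  This repeat has shift $6$ and a mismatch on each side. The $aaa$-tail
  of $w$ is~$a$. We have $|w|=17$, $\mu(w)=9$ and $\per(w)=11$, so $w$ is
  an exception. The factor $Z$ of Theorem~\ref{thm:main} is~$aaa$.
\end{example}

\section{Preliminary Results}\label{sec:lemmas}
The lemmas of this section are variants of familiar arguments, and we
prove them in the form that we need. The first one is close to the
opening lemma of~\cite{HaNo}.

\begin{lemma}\label{lem:mis}
  Let $a\neq b$ be letters and let $xb$ be the longest unbordered suffix
  of~$tb$. Then no nonempty suffix of $tb$ is prefix-comparable
  with~$xa$. In particular, $xa$ is not a factor of $tb$, and
  $|\shb(v)|>|tb|$ for every word $v$ that begins with $xa$ and is
  suffix-comparable with~$tb$.
\end{lemma}
\begin{proof}
  A shortest such suffix would be unbordered, hence a suffix of $xb$, and
  hence a prefix of~$xa$. It differs from $xb$, so $xb$ would be
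  bordered.
\end{proof}

Thus a repeat of $t$ with shift $k$ and a right mismatch yields a factor
$v$ with $|v|>k$ and $|\shb(v)|>|t|+1$ that ends one letter after the
second copy.

\begin{lemma}\label{lem:tail}
  Suppose that no nonempty prefix of $x$ is a suffix of~$v$. If a product
  $t$ of prefixes of $x$ starts at position $i<|v|$ of $v$, then $t$ is a
  proper prefix of $\shb(v[i,|v|))$, which is an unbordered suffix
  of~$v$.
\end{lemma}
\begin{proof}
  Every nonempty prefix of $t$ ends with a nonempty prefix of $x$, and so
  it is not a suffix of~$v$.
\end{proof}

The alternating construction in the next proof goes back to
Duval~\cite{Du82}.

\begin{lemma}\label{lem:two}
  Let $a\neq b$ be letters and $|v|\geq|z|$. The positions
  $|v|-|z|,\dots,|v|$ of $v$ cannot all be both $az$-covered and
  $bz$-covered.
\end{lemma}
\begin{proof}
  Suppose they are. Write $\{c,\bar c\}=\{a,b\}$, and let
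  $\bar c\,z[0,j(c,k))$ be the longest unbordered prefix of
  $\bar c\,z[0,k)$. Consider the triples $(c,k,e)$ such that $c\,z[0,k)$
  is unbordered and ends at $e\geq|v|-j(c,k)$. There is one with $e=|v|$.
  Take one with $k$ maximal, and put $j=j(c,k)$.

  The word $c\,z[0,j)$ ends at $e'=e-k+j\geq|v|-k$. The shortest word
  $\bar c\,z[0,k')$ that ends at $e'$ is unbordered, and $k'>k$ by the
  mirror image of Lemma~\ref{lem:mis}. Moreover $j(\bar c,k')\geq k$,
  because $c\,z[0,k)$ is unbordered. So $(\bar c,k',e')$ contradicts the
  choice of~$k$.
\end{proof}

Lexicographically largest suffixes were used for related purposes
in~\cite{CP,Ho}. The largest suffix of a finite word occurs in it only
once.

\begin{lemma}\label{lem:lex}
  Let $m$ be the largest suffix of a finite or right-infinite word $v$ in
  some lexicographic order. A factor of $v$ that is a product of prefixes
  of $m$ is a prefix of~$m$. If $v$ is finite and $m$ starts at $i$, then
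  an occurrence of a prefix of $m$ that starts before $i$ also ends
  before~$i$.
\end{lemma}
\begin{proof}
  Let $m=xm''$, let $x'$ be a prefix of $m$, and let $xx'$ occur in~$v$.
  Then $x'\leq m''\leq m$, so $x'$ is a prefix of~$m''$. The first claim
  follows by induction. If a nonempty prefix $x$ of $m$ ended at $i$,
  then $xm$ would be a prefix of~$m$.
\end{proof}

The following lemma is in the spirit of the critical factorization
theorem~\cite{Du79}.

\begin{lemma}\label{lem:run}
  Let $\mu(w)<\pi=\per(w)$ and $\beta=|w|-\pi$, and let $W$ be the
  two-sided infinite extension of $w$ with period~$\pi$. Choose
  $0\leq k\leq\beta$ such that $D=|\shb(w[k,k+\pi))|$ is maximal. Let
  $[y_0,y_1)$ be the maximal interval containing $[k-D,k+D)$ on which $W$
  has period~$D$. Then $y_0<0$ and $y_1>\beta$.
\end{lemma}
\begin{proof}
  The word $W[k-D,k+D)$ is a square, and the interval is finite because
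  $D<\pi$. Put $t=W[y_0,y_1)$, $a=W[y_1]$ and $b=W[y_1-D]$, and let $xb$
  be the longest unbordered suffix of~$tb$. As $tb$ has period $D$, we
  have $k'=y_1-|x|>k$.

  Suppose $k'\leq\beta$. The word $s=\shb(w[k',k'+\pi))$ has length at
  most $D$, and in $W$ it both starts and ends at~$k'$. So $s$ is
  prefix-comparable with $xa$, and $sxb$ is a suffix of~$tb$. Now
  $\shb(sxb)$ is a suffix of $xb$, and it is longer than $s$ by
  Lemma~\ref{lem:mis}. Deleting its prefix $s$ leaves a border of $xb$, a
  contradiction. Hence $y_1\geq k'>\beta$, and $y_0<0$ by symmetry.
\end{proof}

\begin{theorem}[Fine and Wilf~\cite{FW}]\label{thm:fw}
  A word with periods $p$ and $q$ and length at least $p+q-1$ has period
  $\gcd(p,q)$.
\end{theorem}

We combine this with an obvious remark: if $v$ has period $q$, and a
factor of $v$ of length at least $q$ has a period dividing $q$, then $v$
has that period too.

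\section{Main Result}\label{sec:main}
Throughout the proof of Theorem~\ref{thm:main}, $w$ is an exception and
\[
  n=|w|,\quad \mu=\mu(w),\quad \pi=\per(w),\quad \beta=n-\pi,\quad
  \eta=n-2\mu\geq-1 .
\]
A factor of $w$ is \emph{long} if its length exceeds~$\mu$. Long factors
are bordered. Let $\nu$ be the maximum of $|\shb(v)|$ over all long
factors~$v$. By Lemma~\ref{lem:mis} and its mirror image,
\begin{equation}\label{eq:shift}
  \text{if a repeat of length at least $\nu$ has shift $k\geq\mu$, then
  $k$ is a period of $w$.}
\end{equation}

\subsection*{A repeat that overlaps itself}

\begin{lemma}\label{lem:T}
  There is a repeat of an unbordered word $u$ of length $\nu$, with shift
  $d=\mu-\delta$ where $0<\delta<\nu$, that has the following property.
  Let $T$ be its maximal extension, $H$ the prefix of $w$ before the
  first copy of $T$, and $G$ the suffix after the second copy. If at
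  least $\delta$ letters follow the second copy of $u$, then $G$ is a
  factor of~$HT$. If at least $\delta$ letters precede the first copy of
  $u$, then $H$ is a factor of~$TG$.
\end{lemma}
\begin{proof}
  Take $k,D,y_0,y_1$ from Lemma~\ref{lem:run}; then $D\leq\nu$. The word
  $w[k,k+D)$ is repeated with shift $\pi-D$. The first copy of the
  maximal extension $T_0$ of this repeat is
  $w[\max(0,y_0+D),\min(y_1,\beta+D))$. Its second copy starts before
  $\pi$ and ends at or after~$\pi$. The suffix of $w$ after the second
  copy is empty or equals $w[y_1-D,\beta)$, so it is a factor of~$T_0$.
  Symmetrically, so is the prefix before the first copy.

  \textbf{Case:} $D=\nu$. Take $u=w[k,k+D)$ and $T=T_0$. Here
  $d=\pi-D>\mu-\nu$, and $d<\mu$ by~\eqref{eq:shift}.

  \textbf{Case:} $D<\nu$. Let $u=\shb(v)$ have length $\nu$ for a long
  factor $v$, with copies $w[s,g)$ and $w[s+d,g+d)$ at the two ends
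  of~$v$. Then $d>\mu-\nu$. The prefix $w[0,y_1)$ has period $D$ and
  cannot contain~$u$. Hence $\beta<y_1<g$, and by~\eqref{eq:shift} every
  repeat of $u$ has shift less than~$\mu$. In particular $d<\mu$. By
  symmetry, it suffices to show that $G$ is a factor of $A=w[0,g)$ when
  $g\leq n-\mu$.

  Let $z$ be the shortest suffix of $u$ that occurs only once in $u$, and
  put $e_1=n-|G|\geq g+d$. We need three observations.
  \begin{itemize}
    \item[(a)] \emph{Every nonempty factor of $A$ has an occurrence in
      $A$ that starts at or before $g-|z|$.} Indeed, every proper suffix
      of $z$ occurs earlier in~$u$.
    \item[(b)] \emph{If $z$ ends at $e>s+\mu$, then $e=g+d$.} The word
      $\shb(w[s,e))$ is a prefix of $u$ that is suffix-comparable with
      $z$, so it is~$u$. Both $e-g$ and $d$ lie strictly between
      $\mu-\nu$ and $\mu$, and occurrences of $u$ do not overlap.
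    \item[(c)] \emph{If $\sigma\leq g-|z|$, $e>e_1$ and $w[\sigma,e)$ is
      long, then $\shb(w[\sigma,e))$ is a prefix of $w[\sigma,g)$.}
      Otherwise its first copy contains the suffix $z$ of~$A$. Its shift
      exceeds $\mu-\nu$, so it is $d$ by~(b). The repeat is then a part
      of the repeat of $T$, and $e\leq e_1$.
  \end{itemize}

  Suppose that $G$ is not a factor of~$A$. Let $S=w[\ell,n)$ be the
  longest suffix of $w$ that is a factor of $A$, so that $\ell>e_1$. We
  claim that some word $Y=w[\ell',e)$ with $\ell'<\ell\leq e$ is a factor
  of $A$ and has $w[e,n)$ as a factor. If $S$ occurs in $A$ only as a
  prefix, then $S=w[0,\beta)$ and $\ell=\pi$, and the second copy of
  $T_0$ will do. Otherwise $cS$ occurs in $A$ for some letter $c$, at a
  position $\sigma\leq g-|z|$ by~(a). This gives a repeat of $S$ with
  shift at least $\mu$ and a left mismatch. By Lemma~\ref{lem:mis} there
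  is $e\geq\ell$ such that $w[\sigma,e)$ is long and
  $Y=\shb(w[\sigma,e))$ is longer than~$cS$. By~(c), this $Y$ will do.

  Extend $Y$ to the right for as long as it remains a factor of~$A$.
  Since $\ell'<\ell$, this stops at some $e<n$, and $Yb$ is not a factor
  of $A$, where $b=w[e]$. By~(b), $Y$ does not end with~$z$. So by~(a),
  $Ya$ is a factor of $A$ for some $a\neq b$. Let $xb$ be the longest
  unbordered suffix of $Yb$, let $xa$ occur in $A$ at
  $\sigma\leq g-|z|$, and put $A'=w[\sigma,g)$.

  The position $e+1$ is not $A'$-covered. Indeed, a nonempty prefix of
  $A'$ does not contain $Yb$, and it is not a suffix of $Yb$ by
  Lemma~\ref{lem:mis}. By~(c), $e+1\leq\sigma+\mu$ and all positions
  after $\sigma+\mu$ are $A'$-covered. So the $A'$-tail $t$ of $w$ is a
  suffix of $w[e+1,n)$, and $|t|\geq n-\mu-\sigma\geq|xa|$. Being a
  factor of $Y$, the word $t$ does not contain $xa$, and so it is a
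  product of prefixes of~$x$. Lemma~\ref{lem:tail}, applied to $Yb$,
  gives $|t|<|xb|$, a contradiction.
\end{proof}

We keep the notation of the statement of Lemma~\ref{lem:T}. Note that
$d\geq\nu>\delta$, and that a word containing $T$ has no period at
most~$\delta$. Identify the two copies of $T$, that is, put
\[
  w'=HTG,\qquad n'=|w'|=n-d,\qquad f=|H|,\qquad j=|HT| .
\]
For $f+\nu\leq e\leq n'$ and $0\leq\sigma<e-\delta$, the factor
$w[\sigma,e+d)$ is long, and we write
\[
  B(\sigma,e)=\shb(w[\sigma,e+d)) .
\]
This unbordered word has length at most~$\nu$. Therefore \emph{it starts
at $\sigma$ in $w$ and ends at $e$ in~$w'$}.

Suppose that $G$ is nonempty, and let $a=w[j]$ and $b=w'[j]$. These
letters differ. Fix an order with $a>b$, and let
\[
  m=m'a=w[i,j+1)
\]
be the largest suffix of~$HTa$. No nonempty prefix of $m$ is a suffix of
$HTb$, since changing its last letter to $a$ would give a suffix larger
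than~$m$. So $m'b$ is unbordered, and $m$ does not occur in~$HTb$. It
follows that $|m|\leq\delta$, for otherwise $B(i,j+1)$ would be a suffix
of $HTb$ that is prefix-comparable with~$m$.

\begin{lemma}\label{lem:G}
  Let $j<e\leq n'$, and suppose that $w'[j,e)$ is a factor of~$HT$.
  \begin{enumerate}
    \item $m$ does not occur in $w'[0,e)$. The $m$-tail of $w'[0,e)$ is a
      prefix of $m'$, starts after $j$, and has length at least
      $e-i-\delta$.
    \item Every unbordered suffix of $w'[0,e)$ has length at
      most~$\delta$.
    \item If $e-j\leq\delta$, and $Y$ is a common suffix of $HT$ and
      $w'[0,e)$ with $|Y|\geq|m'|$, then $|Y|<\delta$ and $e-j<\delta$.
    \item $e-j<\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The word $m$ occurs neither in $HT$ nor in $w'[j,e)$, and position
  $j+1$ of $w'$ is not $m$-covered. So $m$ does not occur in $w'[0,e)$.
  For $i+\delta<e'\leq e$, the word $B(i,e')$ is therefore a prefix of
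  $m$, and $e'$ is $m$-covered. Hence the tail starts between $j+1$ and
  $i+\delta$. It is a factor of $HT$, and Lemma~\ref{lem:lex} applies.

  (ii) Let $\sigma<e-\delta$. If $\sigma\geq i$, then $w'[\sigma,e)$ is
  bordered, because $w'[i,e)$ has a period at most $\delta$ by~(i). If
  $\sigma<i$, then $B(\sigma,e)$, which does not contain $m$, is a prefix
  of $w[\sigma,j)$. So it is a border of $w'[\sigma,e)$.

  (iii) We may assume that $Y$ is the longest common suffix. Put $k=e-j$.
  Since $k$ is not a period of $T$, we have $Y\neq HT$. So
  $w'[\sigma,j)=c'Y$ and $w'[\sigma+k,e)=cY$ for some $\sigma$ and some
  letters $c\neq c'$. Let $c'x$ be the longest unbordered prefix of
  $c'Y$, and let $e'=\sigma+k+|cx|$. By Lemma~\ref{lem:mis}, $cx$ is not
  a factor of $c'Y$, so $e'>j$. Thus $e'-\sigma>\max(|Y|,k)$. If
  $e'-\sigma>\delta$, then $B(\sigma,e')$ is longer than $c'Y$ by the
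  same lemma. It then contains $m$, contrary to~(i).

  (iv) Otherwise apply (i) with $j+\delta$ in place of~$e$. The tail is
  then $m'$, contrary to~(iii).
\end{proof}

Lemmas~\ref{lem:T} and~\ref{lem:G}(iv) give $|G|<\delta$, and
$|H|<\delta$ by symmetry. Put
\[
  \lambda=\delta-|H|\geq1,\qquad\rho=\delta-|G|\geq1 .
\]
From $n=|H|+d+|T|+|G|$ we get $|T|-d=\eta+\lambda+\rho\geq1$. So the two
copies of $T$ overlap in a word $O=w[f+d,j)$ of length
$\eta+\lambda+\rho$.
\begin{center}
\begin{picture}(320,60)(0,0)
  \put(0,42){\framebox(30,14){$H$}}
  \put(30,42){\framebox(150,14){$T$}}
  \put(180,42){\framebox(10,14){$a$}}
  \put(140,22){\framebox(150,14){$T$}}
  \put(290,22){\framebox(30,14){$G$}}
  \put(140,2){\framebox(40,14){$O$}}
\end{picture}
\end{center}
If $G$ is nonempty, then $Oa$ is a prefix of $T$, whereas $m$ does not
occur in~$T$. Hence
\begin{equation}\label{eq:m}
  |O|+2\leq|m|\leq\delta ,
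\end{equation}
and $\lambda\leq|O|<\delta$ shows that $H$ is nonempty. The converse is
symmetric, and $d$ is not a period of~$w$. So both $G$ and $H$ are
nonempty. We write $\theta=n-\mu$ and record that
\begin{equation}\label{eq:pos}
\begin{gathered}
  \theta=n'-\delta=j-\rho,\qquad \mu=f+d+\lambda,\qquad |HO|\geq\delta,\\
  i<f+d\leq\theta,\qquad \theta-i\geq\eta+\lambda+1 .
\end{gathered}
\end{equation}
One of the two conditions in Lemma~\ref{lem:T} is met, since otherwise
$n\leq2\delta-2+d+\nu\leq2\mu-2$. After reversing $w$ if necessary, we
may assume that \emph{$G$ is a factor of~$HT$}.

\subsection*{A border of the shorter word}
The next lemma does not use the last assumption, so its mirror image
holds as well.

\begin{lemma}\label{lem:ext}
  Consider a repeat in $w'$ of length at least $\delta$ whose first copy
  is a prefix and whose second copy ends at $e\geq j$. It has no right
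  mismatch.
\end{lemma}
\begin{proof}
  The shift $q$ is a period of $w'[0,e)$, so $q>\delta$. Hence the first
  copy lies in $HT$, and $w'[j,e)$ is a factor of~$HT$. In fact $e-q<i$.
  This is clear if $e\leq i+\delta$. Otherwise the tail in
  Lemma~\ref{lem:G}(i) has an occurrence that ends at $e-q$ and starts
  before $i$, and Lemma~\ref{lem:lex} applies.

  Suppose there is a right mismatch. By Lemma~\ref{lem:mis}, there is
  $\sigma\leq e-q$ such that $s=B(\sigma,e+1)$ is longer than $\delta+1$.
  If $s$ were a factor of $HT$, then so would be its suffix $w'[j,e+1)$,
  and $s$ would contradict Lemma~\ref{lem:G}(ii). So the occurrence of
  $s$ at $\sigma$ contains $m=w[i,j+1)$. As $m$ does not occur in
  $w'[0,e)$, it must be at the end of~$s$. Hence $s=Ya$, where $Y$ is a
  common suffix of $HT$ and $w'[0,e)$, and $e>j$ because $w'[j]\neq a$.
  This contradicts Lemma~\ref{lem:G}(iii).
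\end{proof}

\begin{lemma}\label{lem:border}
  Let $P$ be $O$, or a longer prefix of $T$ that is a suffix of~$Tb$.
  Then $w'$ has a border that begins with $HP$, and this border is also a
  border of~$w$.
\end{lemma}
\begin{proof}
  Choose an unbordered factor $U=w'[h,e_0)$ with $e_0>j$ and $h$ minimal.
  Then $h\leq i$, and $h+\delta>j$ by Lemma~\ref{lem:G}(ii). Let $z$ be
  the shortest prefix of $U$ that occurs only once in~$U$. Call a
  position $e$ \emph{far} if $e>j$ or $e\geq\max(\theta,h+|z|)$. Call a
  repeat in $w'$ far if its second copy ends at a far position.

  \emph{Claim. Let a repeat in $w'$ have a left mismatch, let its first
  copy start at or before $f$, and let its second copy start after~$h$.
  Then its first copy is properly contained in the first copy of a far
  repeat.}

  Let the copies with their preceding letters be $c'M$ and $cM$, with
  $c'M$ starting at $\sigma<f$. Let $c'x$ be the longest unbordered
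  prefix of~$c'M$. We look for a far position that is not $c'x$-covered.
  Let $w'[\sigma',e)$ be the last occurrence of $cx$ in $w'$; then
  $\sigma'\geq h$. Every proper prefix of $z$ occurs again in $U$, so
  $e\geq h+|z|$. If $e\geq\theta$, then $e$ is as required, by
  Lemma~\ref{lem:mis}. Otherwise each $e'$ with $n'-|x|\leq e'\leq n'$
  satisfies $e'>\sigma'+\delta>j$. By Lemma~\ref{lem:G}(ii) the word
  $w'[\sigma',e')$ has a border, which is shorter than $cx$ by the choice
  of~$\sigma'$. So all these positions are $cx$-covered, and by
  Lemma~\ref{lem:two} one of them is not $c'x$-covered. We rename it~$e$.

  In both cases $e\geq\theta\geq f+\nu$. The unbordered word
  $B(\sigma,e)$ is not a prefix of $c'x$, hence not a prefix of~$c'M$.
  Its length is at most $\nu$, so it starts at $\sigma$ in $w'$ as well,
  and its occurrence ending at $e$ starts at or after~$f$. These two
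  occurrences prove the claim.

  There is a far repeat whose first copy contains $w'[f,f+|P|)$. If
  $P\neq O$, this holds by assumption. If $P=O$, apply the claim to the
  occurrences of $O$ at $f$ and $f+d$. Take a longest such repeat. We
  show that it has no mismatch.

  \textbf{Case:} The second copy starts after~$h$. By the claim there is
  no left mismatch, so the first copy is a prefix, of length at least
  $|HO|\geq\delta$. The second copy ends after $h+\delta>j$, and
  Lemma~\ref{lem:ext} excludes a right mismatch.

  \textbf{Case:} The second copy starts at or before~$h$. Suppose that it
  contains the prefix $z$ of $U$, and let $\sigma<h$ be the corresponding
  position in the first copy. Then $\shb(w'[\sigma,e_0))$ is a suffix of
  $U$ that is prefix-comparable with $z$, so it equals~$U$. By
  maximality the second copy contains~$U$. Since the repeat is far, we
  conclude that the second copy ends after $j$ in any event. A right
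  mismatch would now give, by Lemma~\ref{lem:mis}, an unbordered factor
  that starts before $h$ and ends after~$j$. So the second copy is a
  suffix, of length at least $n'-i>\delta$. The mirror image of
  Lemma~\ref{lem:ext} excludes a left mismatch.

  Thus the shift is a period of $w'$, and it exceeds $\delta$, hence
  $|H|$ and~$|G|$. The border is therefore a prefix of $HT$ and a suffix
  of~$TG$.
\end{proof}

In particular $H$ is a factor of $TG$, so the symmetry between left and
right is restored. Moreover, $w'$ has a period $q\leq n'-\delta$. Let $V$
be the two-sided infinite extension of $w'$ with period~$q$. Unbordered
factors of $V$ have length at most $q<j$. So Lemma~\ref{lem:G}(ii) gives:
\begin{equation}\label{eq:V}
  \text{an unbordered factor of $V$ that ends in $(j,n']$ has length at
  most $\delta$.}
\end{equation}

\subsection*{The central repetition}

\begin{lemma}\label{lem:break}
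  Let $w'[\ell,n')$ be the longest suffix of $w'$ that has a period at
  most $\delta$, and let $\kappa\leq\delta$ be such a period. There are a
  position $y$ with $n'-\kappa\leq y<j$ and a letter $c\neq w'[y]$ such
  that $w'[\ell,y)\,c$ is a factor of~$V$.
\end{lemma}
\begin{proof}
  The period $\kappa$ does not continue forever to the right in $V$,
  since $T$ recurs. Moving the place where it breaks back by a multiple
  of $\kappa$, we obtain $y$ and $c$ as required, except that we only
  know $n'-\kappa\leq y<n'$.

  Suppose $y\geq j$. Take an order with $c>w'[y]$, and let $M$ be the
  largest right-infinite suffix of~$V$. At every position of $V$ there
  ends an unbordered prefix of $M$, namely the word $\shb$ of a factor
  that reaches from an earlier occurrence of $M$ to this position.
  By~\eqref{eq:V}, some suffix $w'[\sigma,n')$ with $\sigma\leq j$ is
  thus a product of nonempty prefixes of $M$ of length at most~$\delta$.
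  By Lemma~\ref{lem:lex} this product is a prefix of $M$, and it remains
  one when its first term is deleted. So it has a period at most
  $\delta$, and $\sigma\geq\ell$. But then $w'[\sigma,y)\,c$ is a factor
  of $V$ that is larger than~$M$.
\end{proof}

\begin{lemma}\label{lem:per}
  Let $s$ be a nonempty prefix of $w[i,\theta)$, and let
  $Yb=w'[\sigma,j+1)$ be the longest unbordered suffix of $HTb$ that
  begins with~$s$. There are $\xi\leq\sigma+\rho$ and $1\leq p'\leq\rho$
  such that $s$ starts at $\xi$ in $w$, and $w[\xi,\theta+p')$ has
  period~$p'$.
\end{lemma}
\begin{proof}
  The word $m'b$ is unbordered, so $\sigma$ exists and $\sigma\leq i$.
  Also $\sigma+\delta>j$ by~\eqref{eq:V}. For $\sigma+\delta<e\leq n'$,
  the word $B(\sigma,e)$ does not contain $m$, so it is a prefix of~$Y$.
  Position $j+1$ is not $Y$-covered. Hence the $Y$-tail $t$ of $w'$ is a
  suffix of $G$, and $|t|\geq\theta-\sigma\geq|s|$. Its prefix of length
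  $|s|$ is a product of prefixes of $m$, so it equals $s$ by
  Lemma~\ref{lem:lex}.

  Any occurrence of $t$ in $V$ can be moved to the left of $j$ by a
  multiple of~$q$. By Lemma~\ref{lem:tail}, \eqref{eq:V} and the choice
  of $Y$, we obtain:
  \begin{equation}\label{eq:t}
    \text{wherever $t$ starts in $V$, there starts a suffix of $Yb$
    longer than $t$.}
  \end{equation}
  In particular $t$ occurs in $Y=w[\sigma,j)$. Let $w[\xi,\theta+k)$ be
  its leftmost occurrence there. Then $0\leq k\leq\rho$ and
  $\xi\leq\sigma+k$. The word $w'[\xi,n')$ has the border $t$, that is,
  the period $\delta-k$. So $\ell\leq\xi$ in Lemma~\ref{lem:break}.

  If $y<\theta+k$, then $\kappa>\delta-k$. Since $w'[\xi,n')$ has both
  periods, $t$ has period $p'=\kappa-(\delta-k)\leq k$, as required.

  If $y\geq\theta+k$, apply \eqref{eq:t} to the factor $w'[\xi,y)\,c$
  of~$V$. The resulting suffix of $Yb$ differs from $w'[\xi,j+1)$,
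  because $c\neq w'[y]$. So $t$ has a second occurrence in $Y$, at
  $\xi+p'$ with $1\leq p'\leq\rho-k$, and $w[\xi,\theta+k+p')$ has
  period~$p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Lemma~\ref{lem:per} with $s=w[i,\theta)$. It shows that
  $w[i,\theta+p_1)$ has period $p_1$ for some $p_1\leq\rho$: take
  $p_1=p'$ if $\xi\leq i$, and $p_1=\xi-i$ otherwise. Let $i'>j$ be the
  position at which the mirror counterpart of $m$ ends. Symmetrically,
  $w[\mu-p_2,i')$ has period $p_2$ for some $p_2\leq\lambda$.
  By~\eqref{eq:pos}, these two factors share $w[\mu-p_2,\theta+p_1)$,
  whose length is $\eta+p_1+p_2\geq p_1+p_2-1$. By Theorem~\ref{thm:fw},
  $w[i,i')$ has period $\gcd(p_1,p_2)$. Its least period $p$ therefore
  satisfies
  \begin{equation}\label{eq:p}
    p\leq\min(\lambda,\rho) .
  \end{equation}

  Let $Z$ be the maximal extension of $w[i,i')$ with period~$p$. It does
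  not contain~$T$. The part of $Z$ before position $j$ is the longest
  suffix $R$ of $T$ with period $p$, and the part after position $f+d$ is
  the longest prefix $R'$ of $T$ with period~$p$. Both are longer than
  $O$, and $|O|\geq2p-1$. We show next that
  \begin{equation}\label{eq:R}
    R=R',\qquad\text{and $Rb$ is a prefix of $T$.}
  \end{equation}

  The word $L=w[i,i+p)$ is primitive, that is, not a proper power, and it
  is a prefix of $w[i,\theta)$ by~\eqref{eq:pos}. It starts in $Z$ only
  at positions congruent to $i$ modulo $p$, and so not before $i$, by
  Lemma~\ref{lem:lex}. Let $N$ be the longest suffix of $R'$ that begins
  with $L$, and let $c$ be the letter after $R'$ in~$T$. Then
  $|N|\geq|O|+2-p>\rho$. Both $N$ and $m$ are prefixes of a power of $L$,
  and $m$ does not occur in $T$, so $N$ is a prefix of~$m$. By
  Lemma~\ref{lem:tail}, $Nc$ is a prefix of an unbordered suffix $N'$
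  of~$HTb$.

  Suppose that $N'$ starts before~$i$. By Lemma~\ref{lem:lex} it then
  starts before $i-\rho$. Lemma~\ref{lem:per} with $s=L$ gives $\xi<i$
  such that $L$ starts at $\xi$ and $w[\xi,\theta+p')$ has period~$p'$.
  The suffix $w[i,\theta+p')$ has periods $p$ and $p'$ and length at
  least $p+p'$. By Theorem~\ref{thm:fw}, $w[\xi,\theta+p')$ has period
  $p$, and so it lies in~$Z$. This is impossible. Hence $N'$ is a suffix
  of~$m'b$. As $m'$ has period $p$ and $Nc$ has not, we get $N'=Nc$ and
  $c=b$.

  So $R$ and $R'$ have a common suffix of length at least $p$, and by
  symmetry also a common prefix of that length. If $R'$ were longer than
  $R$, it would begin with $Ra$, which contains~$m$. Symmetrically, $R$
  is not longer than~$R'$. This proves~\eqref{eq:R}. Now $O$ is a border
  of $R$, and $\per(R)=p$, whence
  \begin{equation}\label{eq:len}
    |R|\geq|O|+p .
  \end{equation}

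  (i) By \eqref{eq:len}, $Z$ contains $w[f+d-p,j+p)$, and hence
  $w[\mu-2p,n-\mu+2p)$ by \eqref{eq:pos} and~\eqref{eq:p}. Since $m$
  occurs neither in $HT$ nor in $TG$, every occurrence of $Z$ contains
  $w[f+d,j)$. As $|O|\geq p$ and $Z$ is maximal, there is only one.

  (ii) Let $t$ be the $m$-tail of~$w'$. By Lemma~\ref{lem:G}(i) it is a
  suffix of $w$ and a prefix of $m$, hence a factor of $Z$, and
  $|t|\geq\theta-i\geq\eta+\lambda+1$. The claim about the prefix is
  symmetric.

  (iii) Take $v=w[f,f+d)$, and use \eqref{eq:m}, \eqref{eq:p} and
  $d>\delta$.

  (iv) We first show $\beta<i$. If $\beta\geq|t|$, then $t$ has an
  occurrence that ends at $\beta$ and starts at
  $\beta-|t|<\theta-|t|\leq i$, so Lemma~\ref{lem:lex} applies. Otherwise
  $\beta<\delta\leq|HO|=j-d<i$. Thus
  \[
    n-\pi\leq i-1\leq f+d-2=\mu-\lambda-2\leq\mu-p-2 .
  \]

  By \eqref{eq:R} and Lemma~\ref{lem:border}, $w'$ and $w$ have a common
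  border that begins with~$HRb$. In its second copy in $w'$, the end of
  this prefix is not $m$-covered, because $Rb$ ends with~$m'b$. So at
  least $|t|$ letters follow it. Also $|H|=\delta-\lambda\geq\eta+\rho+2$
  by~\eqref{eq:m}. Therefore
  \begin{align*}
    n-\pi&\geq|H|+|R|+1+|t|\\
         &\geq(\eta+\rho+2)+(\eta+\lambda+\rho+p)+1+(\eta+\lambda+1)\\
         &\geq3(n-2\mu)+5p+4 .\qedhere
  \end{align*}
\end{proof}

\subsection*{Tightness and consequences}

\begin{example}\label{ex}
  Let $k\geq1$, $E=a^kb$ and $F=a^{k+1}b$. Let $X$ be any product of
  copies of $E$ and $F$ in which $E$ is used, and put
  \[
    w=E\,FX\,aFX\,F\,a^k .
  \]
  The factor $aFXF$ is unbordered, and we check that no unbordered factor
  is longer. The family is closed under reversal, so consider one that
  begins with $a$ and ends with~$b$. If it starts in the first $E$, it
  lies in~$E$. If it starts in the first $FX$, it cannot end at the last
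  $b$, so it lies in $FXaFX$, which has period $|aFX|$. Otherwise it lies
  in~$aFXF$. Hence
  \[
    \mu(w)=|X|+2k+5,\qquad |w|=2\mu(w)+k-2 .
  \]
  The period $\mu(w)$ would force $FX=XF$, so $w$ is an exception.

  If $X=E(FE)^l$, then $XFa^k$ is a border of length $\mu(w)-3$. With
  Theorem~\ref{thm:main}(iv) this gives $|w|=\mu(w)+\per(w)-3$. If
  $X=E^l$, then $ba^{k+1}b$ occurs only twice, the longest border is
  $EFa^k$, and $2|w|+\per(w)=6\mu(w)-9$. The choice $X=E$ gives the words
  of Assous and Pouzet.
\end{example}

Adding the two inequalities of Theorem~\ref{thm:main}(iv), we obtain
\begin{equation}\label{eq:73}
  3n\leq7\mu-6p-6 ,
\end{equation}
which implies the theorem of Holub and Nowotka. By (i) and (ii), the
prefix of length $\mu$ of an exception begins with $p$ letters, and ends
with $2p$ letters, that form factors of~$Z$. So this prefix is bordered,
which is the extended Duval conjecture.

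\begin{proof}[Proof of Corollary~\ref{cor:power}]
  Let $\mu(w)<\per(w)$ and $\eta=n-2\mu\geq0$. Then $Z$ has exponent at
  least $4+\eta/p$. This proves the first claim, and gives
  $\eta\leq(\alpha-4)p$ for the second. By~\eqref{eq:73} we have
  $\mu\geq3\eta+6p$. Hence $(\alpha-4)\mu\geq(3\alpha-6)\eta$, which is
  the stated bound.
\end{proof}

The exponent four is optimal. For $k=2$ and $X=E$, the word of
Example~\ref{ex} has length $24=2\mu(w)$, and none of its factors has
exponent greater than~$4$.

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
  The inequalities follow from Theorem~\ref{thm:main}(iv), and
  Example~\ref{ex} shows that they are tight. The quadrilateral is the
  set of points $(x,y)$ with $1\leq y\leq x\leq1+y$ and $2x+y\leq6$.
  These conditions hold for exceptions, and they are obvious when
  $|w|\leq2\mu(w)$. In Example~\ref{ex}, the two families approach
  $(2,1)$ and $(2,2)$ as $l\to\infty$ with $k$ fixed, and the choice
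  $X=E$ approaches $(\frac73,\frac43)$ as $k\to\infty$. Finally, for
  $l\geq2$ the word $abaab^laa$ has length $l+6$, period $l+5$ and
  $\mu=l+4$, so these words approach $(1,1)$.
\end{proof}

\section{Conclusions}\label{sec:concl}
Every failure of the conjecture of Ehrenfeucht and Silberger has the same
source: a repetition of exponent at least four in the middle of the word,
parts of which return at both ends. This description yields the sharp
linear constraints on the length, the period and the longest unbordered
factor.

Theorem~\ref{thm:main} gives necessary conditions, and it is not a
parametrization of the exceptions. Accordingly, we have determined the
convex hull of the possible ratios, but not the exact set of triples
$(|w|,\mu(w),\per(w))$. We also leave open for which exponents
$4<\alpha<\infty$ the coefficient in Corollary~\ref{cor:power} is best
possible.

\end{document}
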